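# A short proof of the threshold theorem for all-pay bidding games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Ibsen-Jensen and Tkadlec proved that in an all-pay bidding game on a finite graph, the budget ratio needed to win with probability 1 is determined by a local recurrence. We give a short, self-contained proof. It analyses a single auction and then applies a maximum principle consisting of one chain of inequalities. No budget has to be tracked along a play, and no limit of finite games is taken.

## 1. The theorem

The game is played on a finite directed graph $(V,E)$ with two sinks $t_1,t_2$. The other vertices are called *inner*. As in [1], every inner vertex has a path to each sink.

In position $(v,A,B)$, a token is at $v$, Player 1 (he) has budget $A\ge0$, and Player 2 (she) has budget $B\ge0$. The *ratio* of the position is $A/B$. In each round the players simultaneously bid $a\in[0,A]$ and $b\in[0,B]$, and each names a successor of $v$. The bids are revealed, both are paid to the bank, and the token moves to the vertex named by the higher bidder. Player $i$ wins if the token reaches $t_i$.

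Strategies are measurable and may use randomness and the history. In [1] ties go to Player 1. All guarantees in Sections 1–3 are meant to hold however ties are resolved.

Call a position

- **secure** if, for some $k$, he has a pure strategy under which every play reaches $t_1$ within $k$ rounds;
- **vulnerable** if, for some $k$ and $p>0$, she has a strategy that, against each of his strategies, reaches $t_2$ within $k$ rounds with probability at least $p$.

For $f:V\to[0,\infty]$, let $f^-(v)$ and $f^+(v)$ be the minimum and maximum of $f$ over the successors of $v$. We put $1/\infty=0$. A **threshold function** is a function $T:V\to[0,\infty]$ with $T(t_1)=0$ and $T(t_2)=\infty$ that, at every inner vertex, is finite and satisfies
$$
T(v)=T^-(v)+1-\frac{T^-(v)}{T^+(v)}. \tag{1}
$$

**Theorem** (Avni, Ibsen-Jensen and Tkadlec [1]).

1. There is exactly one threshold function $T$.
2. A position $(v,A,B)$ with $B>0$ is secure if $A/B>T(v)$, and vulnerable if $A/B<T(v)$.
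3. $T(v)$ can be irrational.
4. Given the graph, $v$ and $c\in\mathbb Q$, deciding whether $T(v)\ge c$ is in PSPACE. On acyclic graphs it takes linear time.

Parts 1 and 2 say that surely-winning threshold ratios exist and coincide with threshold functions. Part 2 is slightly sharper than the statement in [1], because $k$ and $p$ do not depend on the opponent's strategy. The linear time bound is for the same algorithm as in [1] and counts arithmetic operations at unit cost.

## 2. Previous proofs and what is new

The only earlier proof that I know is the one in [1]. After a preliminary lemma, it has three components.

- **A strategy for Player 1.** He adds geometrically increasing surcharges to his bids. An estimate over a phase of up to $|V|$ rounds shows that he either wins or increases his surplus by a fixed amount.
- **A strategy for Player 2.** The vertices are split into two classes. Where $T$ is locally constant, her bids decay exponentially with the distance to the other class. Both players' spending is then compared around the cycles of a play.
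- **Existence of $T$.** It is obtained as a limit of thresholds of finite-horizon games.

The analogous theorems for first-price auctions are due to Lazarus et al. [2, 3]. For poorman bidding, the proof in [3], as presented in [4], uses a "slush fund" much like the first component above. For Richman bidding, [2] takes the limits of two finite-horizon iterations. It shows that they agree by following the maximum of their difference along paths of steepest descent.

**What is new here is the proof.** All three components are dropped. We define one threshold for each player directly from the game. A single auction shows that these satisfy (1) with "$\le$" and with "$\ge$", respectively. A comparison lemma then gives existence, uniqueness and both halves of part 2 together.

The comparison lemma is short because the term $1-T^-/T^+$ does not change when $T$ is rescaled. As a result, if the *ratio* of the two thresholds has a maximum above 1, that maximum spreads to *every* successor. No special paths or classes of vertices are needed.

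Several ideas are borrowed. The critical bid $1-T^-/T^+$ is from [1], as is Player 2's reply of bidding either zero or slightly more than her opponent. Lemma 1 is a multiplicative relative of the uniqueness argument in [2]. Combining one-step inequalities with a comparison principle is a standard method in differential games; see, for example, [5].

The only external result used is Canny's theorem, and only for the PSPACE bound.

## 3. Proof

### 3.1 A comparison principle

For $0\le m<\infty$ and $1\le M\le\infty$, put
$$
F(m,M)=m+\Bigl(1-\frac mM\Bigr)=1+m\Bigl(1-\frac1M\Bigr).
$$
The second form shows that $F\ge1$, that $F$ is nondecreasing in both arguments, and that $F$ is strictly increasing in $m$ when $M>1$. Write $\Phi f(v)=F(f^-(v),f^+(v))$, so that (1) reads $T=\Phi T$.

Call $f$ *admissible* if $f(t_1)=0$, $f(t_2)=\infty$, and $1\le f<\infty$ on inner vertices. Every inner vertex has a successor other than $t_2$ and a successor other than $t_1$. So an admissible $f$ has $f^-<\infty$ and $f^+\ge1$, and $\Phi f$ is defined.

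**Lemma 1.** *If $f$ and $g$ are admissible, with $f\le\Phi f$ and $g\ge\Phi g$ on inner vertices, then $f\le g$.*

*Proof.* Suppose that the maximum $\lambda$ of $f/g$ over inner vertices exceeds 1. Let $v$ attain it, and put $m=g^-(v)$ and $M=g^+(v)$. Since $f\le\lambda g$ on all of $V$,
$$
\begin{aligned}
f(v)&\le F(f^-(v),\lambda M)\le F(\lambda m,\lambda M)=\lambda m+\Bigl(1-\frac mM\Bigr)\\
&\le\lambda m+\lambda\Bigl(1-\frac mM\Bigr)\le\lambda g(v)=f(v).
\end{aligned}
$$
So equality holds throughout. The second inequality gives $f^-(v)=\lambda m$, because $\lambda M>1$. The third gives $m=M$.

Hence every successor $u$ of $v$ has $g(u)=m=M\in[1,\infty)$, so $u$ is inner. Also $f(u)\ge f^-(v)=\lambda g(u)$, so $u$ attains the maximum too. Repeating the argument, no path from $v$ reaches a sink, a contradiction. ∎

### 3.2 One auction

Define, with $\inf\emptyset=\infty$ and $\sup\emptyset=0$,
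$$
U(v)=\inf\{r\ge0:(v,r,1)\text{ is secure}\},\qquad
L(v)=\sup\{r\ge0:(v,r,1)\text{ is vulnerable}\}.
$$

Say that a position is *at least as good* for a player as another if the vertex is the same, the player's budget is no smaller, and the opponent's is no larger. A strategy keeps its guarantee in such a position, since its bids stay legal and the opponent gains no options. Scaling both budgets changes nothing. Thus, for $B>0$,
$$
(v,A,B)\text{ is secure if }A/B>U(v),\text{ and vulnerable if }A/B<L(v). \tag{2}
$$

No position is both secure and vulnerable, so $L\le U$. Both functions are $0$ at $t_1$ and $\infty$ at $t_2$. Both are finite on inner vertices: with budget $2|V|$ against $1$, he can bid $2$ at every step of a shortest path to $t_1$.

**Lemma 2.** *Let $v$ be inner.*

*(a) If $U^+(v)\ge1$, then $U(v)\le\Phi U(v)$.*

*(b) If $L^+(v)\ge1$, then $L(v)\ge\Phi L(v)$.*

*Proof.* Let $m$ and $M$ be the minimum and maximum, over the successors of $v$, of $U$ in (a) and of $L$ in (b). Put $\beta=1-m/M\in[0,1]$, so that $F(m,M)=m+\beta$. Start from $(v,r,1)$.

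(a) Let $r>m+\beta$. He bids some $a$ with $\beta<a<r-m$ and names a successor $u$ with $U(u)=m$. This leaves him $r-a>m$.

- If he wins the auction, the new position is at least as good for him as $(u,r-a,1)$, whose ratio exceeds $m=U(u)$.
- If she wins it and moves to $w$, she has at most $1-a<m/M$ left. So $m/M>0$, and the new position is at least as good for him as $(w,r-a,m/M)$, whose ratio exceeds $M\ge U(w)$.

These finitely many reference positions are secure by (2). He continues with the strategy of the appropriate one, so $(v,r,1)$ is secure.

(b) Let $0\le r<m+\beta$. Choose an integer $N\ge1$ such that $\delta=\beta/N$ satisfies $r+\delta<m+\beta$. She bids $j\delta$, with $j$ uniform in $\{0,\dots,N\}$, and names a successor $w$ with $L(w)=M$. For each bid $a\in[0,r]$ of his, we single out one *good* bid $b$ of hers.

- If $a\ge\beta$, take $b=0$. Whichever successor $u$ is reached, the new position is at least as good for her as $(u,r-\beta,1)$, whose ratio is below $m\le L(u)$.
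- If $a<\beta$, take her smallest bid $b>a$, so that $b-\delta\le a<b\le\beta$. She moves to $w$. If $w=t_2$, she has won. Otherwise $1\le M<\infty$, and
$$
0\le r-a\le r+\delta-b<m+(\beta-b)\le m+M(\beta-b)=M(1-b).
$$
So the new position is at least as good for her as $(w,r+\delta-b,1-b)$, whose ratio is below $M=L(w)$.

These reference positions are vulnerable by (2). There are finitely many of them, so one pair $k,p$ serves for all. Her bid is good with probability at least $1/(N+1)$, and she then continues with the strategy of the appropriate reference position. Thus she wins within $k+1$ rounds with probability at least $p/(N+1)$, and $(v,r,1)$ is vulnerable. ∎

### 3.3 Proof of the theorem

**Parts 1 and 2.** If an inner vertex $v$ has a successor at which $L\ge1$, then $L(v)\ge\Phi L(v)\ge1$ by Lemma 2(b). By induction on the distance to $t_2$, we get $1\le L\le U$ on all inner vertices. So $L$ and $U$ are admissible.

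Lemma 2 now gives $U\le\Phi U$ and $L\ge\Phi L$, and Lemma 1 gives $U\le L$. Hence $T:=U=L$ satisfies $T=\Phi T$, and (2) is part 2.

Any threshold function $T'$ is admissible, by the same induction. Applying Lemma 1 in both directions gives $T'=T$.

**Part 3.** Take the path $t_1,x,y,z,t_2$, with edges from each inner vertex to its two neighbours. Let $\varphi=(1+\sqrt5)/2$. The values $0,1,\varphi,\varphi^2,\infty$ satisfy (1), because
$$
F(0,\varphi)=1,\qquad F(1,\varphi^2)=2-\varphi^{-2}=\varphi,\qquad F(\varphi,\infty)=\varphi+1=\varphi^2.
$$
By uniqueness, $T(y)=\varphi$.

**Part 4.** The question is trivial at a sink, so let $v$ be inner. Put $x_{t_1}=0$. For each inner $u$, take real variables $x_u,m_u,M_u$ with the following constraints:

- $x_u\ge1$;
- $m_u$ and $M_u$ are the minimum and maximum of $x_w$ over the successors $w\ne t_2$ of $u$;
- $x_u=m_u+1$ if $t_2$ is a successor of $u$, and $M_u(m_u+1-x_u)=m_u$ otherwise.

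These constraints form a Boolean combination of polynomial inequalities, of polynomial size. By part 1, they have exactly one solution, and in it $x_u=T(u)$. So $T(v)\ge c$ if and only if they remain satisfiable after adding $x_v\ge c$. Canny [6] proved that satisfiability over the reals of Boolean combinations of polynomial inequalities with rational coefficients is in PSPACE.

On an acyclic graph, evaluate (1) in reverse topological order. This takes $O(|V|+|E|)$ arithmetic operations and comparisons. ∎

## 4. Two complements

Neither of these is needed for the theorem.

### An explicit winning strategy

Let $f_0(v)$ be the distance from $v$ to $t_1$. Put $f_{k+1}=\Phi f_k$ on inner vertices, keeping the values at the sinks. We have $\Phi f_0\le1+f_0^-=f_0$, and $\Phi$ is monotone. So the admissible functions $f_k$ decrease to a limit, which is $T$ by continuity and uniqueness. Any ratio above $T(v)$ therefore exceeds some $f_k(v)$.

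If $k\ge1$, he plays as in Lemma 2(a) with $f_{k-1}$ in place of $U$. His next ratio then exceeds the value of $f_{k-1}$ at the new vertex. If $k=0$, or if her budget is zero, he splits his budget equally over a shortest path to $t_1$ and wins every auction.

### Winning twice in a row

The paper [1] also solves the particular game in which he wins exactly when he wins the first two auctions. For completeness, here is a compact form of its covering argument.

**Proposition.** *Let the budgets be $1+x$ and $1$. If $x\le0$, the value of this game is $0$. If $x>0$, it is $1/k$, where $k$ is the least integer with $kx\ge1$ if he wins ties, or with $kx>1$ if she wins ties.*

*Proof.* In the second auction it is optimal for both players to bid everything. So, with first bids $a$ and $b$, he wins exactly when $b$ lies in the interval from $a-x$ to $a$. This interval is closed if he wins ties and open otherwise. If $x\le0$, it has at most one point, and a uniform $b\in[0,1]$ avoids it almost surely.

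Let $x>0$. The $k$ intervals of length $x$ centred at $(j-\frac12)/k$, for $1\le j\le k$, correspond to legal bids and cover $[0,1]$. By choosing one uniformly, he wins with probability at least $1/k$. This settles the case $k=1$.

If $k\ge2$, then by minimality of $k$ none of his possible intervals contains two of the $k$ points $j/(k-1)$, for $0\le j<k$. By bidding one of these points uniformly, she holds him to $1/k$. ∎

Thus the value is $1/(n+1)$ for $x\in(\frac1{n+1},\frac1n]$ if she wins ties, and for $x\in[\frac1{n+1},\frac1n)$ if he does. The two endpoint conventions are interchanged in the arXiv version of [1]. For instance, with budget 2 and ties in his favour, he wins surely by bidding 1 twice.
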